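# Monotone Graph Properties: The Limits of the Topological Approach to Evasiveness and #W[1]-hardness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two lower-bound methods for a monotone graph property $\Phi$ rest on Euler characteristics. Roth and Schmitt reduce counting $k$-cliques to counting induced $k$-vertex subgraphs that satisfy $\Phi$, provided that the graph complex of $\Phi$ has non-zero reduced Euler characteristic. They ask whether this happens infinitely often for every non-trivial $\Phi$. Kahn, Saks and Sturtevant prove Karp's Evasiveness Conjecture for prime powers $k$ by applying Oliver's theorem to the Euler characteristic of a fixed-point complex.

We show that neither method extends to the general case. First, we construct a non-trivial monotone property whose reduced Euler characteristic vanishes for all large $k$, including the primes. Its polynomial degree is even smaller than $\binom k2-k^{1/4}$. Second, for every multiple $k$ of an absolute constant, we construct a non-trivial monotone property of $k$-vertex graphs for which the reduced Euler characteristic vanishes on the fixed-point complex of *every* Oliver group. Hence no choice or combination of such groups can prove Karp's conjecture through these Euler characteristics.

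## 1 Introduction

The problem $\#\mathsf{IndSub}(\Phi)$, due to Jerrum and Meeks [14], takes a graph $G$ and an integer $k$ and asks how many $k$-vertex induced subgraphs of $G$ satisfy $\Phi$. Curticapean, Dell and Marx [6] write this number as a linear combination
$$\sum_H a(H)\cdot\#\mathsf{Hom}(H,G) \tag{1}$$
over graphs with at most $k$ vertices, and prove that it is as hard to compute as its hardest term.

Suppose that $\Phi$ is *monotone*, that is, closed under deleting edges. The edge sets of the $k$-vertex graphs satisfying $\Phi$ then form a simplicial complex $\Delta(\Phi_k)$. Roth and Schmitt [20] proved that
$$|k!\cdot a(K_k)|=|\hat\chi(\Delta(\Phi_k))|, \tag{2}$$
where $\hat\chi$ is the reduced Euler characteristic. A non-zero value thus gives a reduction from counting $k$-cliques. Their paper ends by asking whether every non-trivial monotone property has $\hat\chi(\Delta(\Phi_k))\ne0$ for infinitely many $k$.

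The same invariant is central to a much older problem. A property of $k$-vertex graphs is *evasive* if every decision tree for it queries all $\binom k2$ pairs on some input. Karp conjectured that all non-trivial monotone properties are evasive. Kahn, Saks and Sturtevant [16] showed that the complex $\Delta$ of a non-evasive property is collapsible. By a theorem of Oliver [18], it then passes the following *fixed-point test*: for each group $\Gamma\le\mathsf{Sym}_k$ in a certain class, the *Oliver groups*, the number $\hat\chi(\Delta^\Gamma)$ is zero, or zero modulo a prime that depends on $\Gamma$.

When $k$ is a prime power, every non-trivial property fails the test for one particular group. For $k=6$ several groups are combined. The conjecture is open for all other $k$, and it is natural to hope that a better choice of groups would settle it.

### 1.1 Results and techniques

Our first result answers the question of Roth and Schmitt in the negative. We write $\mathsf E_k^\Phi$ for the set of edge sets of labeled $k$-vertex graphs that satisfy $\Phi$.

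**Theorem 1.** *There is a computable non-trivial monotone graph property $\Phi$ with $\hat\chi(\Delta(\Phi_k))=0$ for all sufficiently large $k$. More strongly, for these $k$ and every set $S$ of at most $k^{1/4}$ edges of $K_k$,*
$$\sum_{A\in\mathsf E_k^\Phi,\ A\supseteq S}(-1)^{\#A}=0 .$$

**Corollary 2.** *For this property and all sufficiently large $k$:*

1. *The clique $K_k$ does not occur in (1), and $\#\mathsf{IndSub}(\Phi)$ can be solved on $n$-vertex graphs by dynamic programming with $f(k)\cdot n^{k-1}$ arithmetic operations.*
2. *The real multilinear polynomial representing $\Phi_k$ has degree less than $\binom k2-k^{1/4}$.*

For comparison, combinatorial algorithms are conjectured to need time $n^{k-o(1)}$ for $k$-cliques. The second item limits the counting method of Rivest and Vuillemin [19], which bounds query complexity by the degree. For no large $k$ can it prove the bound $\binom k2-k^{1/4}$, even where evasiveness is known.

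Our main result is a barrier for the fixed-point test itself.

**Theorem 3.** *There is a constant $M$ such that for every positive multiple $k$ of $M$ there is a non-trivial monotone property $\Phi_k$ of $k$-vertex graphs with*
$$\hat\chi(\Delta^\Gamma(\Phi_k))=0\qquad\text{for every Oliver group }\Gamma\le\mathsf{Sym}_k .$$

So for a set of $k$ of positive density, one non-trivial property satisfies the conclusion of Oliver's theorem for all groups at once. Some restriction on $k$ is necessary, since the statement is false for prime powers [16].

We do not decide Karp's conjecture, and we do not claim that our complexes are acyclic. Theorem 3 shows that a proof of the conjecture must use more than the Euler characteristics of the fixed-point complexes of $\Delta$ under Oliver groups.

Both constructions start from the disconnected graphs and add some connected graphs. The difficulty is that each added graph brings all its subgraphs with it, and these may have new symmetries. We control them by attaching pendant paths, which survive in every connected spanning subgraph and identify the vertices that carry them.

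For Theorem 1 this gives a large core without symmetries, in which we can prescribe signed subgraph counts freely. A divisibility obstruction remains when $k$ is prime, and three circulant graphs remove it.

For Theorem 3 we must treat all Oliver groups simultaneously. The disconnected graphs already have $\hat\chi(\Delta^\Gamma)=0$ unless all vertex orbits of $\Gamma$ are isomorphic. If $k$ is divisible by the squares of four primes, we show that in the remaining cases the number of orbits is divisible by two of these primes. We then build families from blocks of size $s$. Up to sign, such a family contributes exactly $s$ times the original value if $s$ divides the number of orbits, and nothing otherwise. The Chinese Remainder Theorem supplies multiplicities that cancel all the values together.

### 1.2 Related work

Döring, Marx and Wellnitz [11] proved that $\#\mathsf{IndSub}(\Phi)$ is #W[1]-hard for every non-trivial monotone $\Phi$. Tight bounds under the Exponential Time Hypothesis followed in [9, 12]. These proofs find other dense graphs in (1) and do not determine $a(K_k)$. For properties that are not monotone, see [7, 8].

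Individual monotone properties with $\hat\chi=0$ are known [15, Chapt. 10.6]. The question in [20] requires examples for all large $k$. The degree of a non-trivial monotone property is always $\Omega(k^2)$ [10, 19].

Fixed-point arguments give evasiveness for bipartite properties [24] and for several classes of graph properties [3, 4], as well as the general lower bound $k^2/3-o(k^2)$ [21]. See [22] for the current status. The constraints that Oliver groups impose on $10$ and on $2p$ vertices are studied in [1, 13]. Acyclic vertex-transitive complexes other than simplices appear in [16, 17], but they are not graph complexes. We know of no earlier non-trivial monotone property of undirected graphs that passes the fixed-point test.

Several ingredients are borrowed. Lemma 7 is the Euler characteristic version of the description of fixed points of partition complexes by Arone and Brantner [2]. Pendant gadgets that control automorphisms go back to Frucht's theorem and were recently used for $\#\mathsf{IndSub}$ by Curticapean and Liu [8]. Circulants of prime order are used in [16, 20]. Playing several primes against each other is in the spirit of Oliver's actions without fixed points [18].

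Section 2 fixes notation and Section 3 treats the complex of disconnected graphs. Section 4 proves Theorem 1 and Corollary 2, and Section 5 proves Theorem 3.

## 2 Preliminaries

We write $\#X$ for the size of a set $X$, put $[k]=\{0,\dots,k-1\}$, and write $v_\ell$ for the $\ell$-adic valuation.

**Graph theory.** Graphs are simple and undirected. A graph on a given vertex set is identified with its edge set. A property of $k$-vertex graphs is *non-trivial* if it holds for the edgeless graph and fails for $K_k$. As in [20], a property of all graphs is non-trivial if this is the case for all but finitely many $k$.

We write $\mathcal D$ for the family of disconnected graphs on $[k]$. A family of connected graphs is *closed* if it contains all connected spanning subgraphs of its members. If $\mathcal F$ is a closed and isomorphism-invariant family on $[k]$, then $\mathcal D\cup\mathcal F$ is a monotone property.

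**Transformation groups and graph complexes.** Let a finite group $\Gamma$ act on a finite set $X$. For a family $\mathcal F$ of graphs on $X$, define
$$e_\Gamma(\mathcal F)=\sum_{\substack{A\in\mathcal F\\ A\text{ is }\Gamma\text{-invariant}}}(-1)^{\#(A/\Gamma)},$$
where $A/\Gamma$ is the set of orbits of edges of $A$.

The fixed-point complex $\Delta^\Gamma(\Phi_k)$ consists of the non-empty sets of edge orbits whose union satisfies $\Phi$. With the convention $\hat\chi=1-\chi$ of [20],
$$\hat\chi(\Delta^\Gamma(\Phi_k))=e_\Gamma(\mathsf E_k^\Phi).$$
The trivial group gives $\hat\chi(\Delta(\Phi_k))$.

We call $\Gamma$ an *Oliver group for the primes $p,q$* if it has normal subgroups $P\le H$ such that $P$ is a $p$-group, $H/P$ is cyclic and $\Gamma/H$ is a $q$-group. Asking only that $P$ be normal in $H$ gives the same class, because $P$ can be replaced by the largest normal $p$-subgroup of $H$. The next theorem defines the fixed-point test. Our proofs do not use it.

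**Theorem 4** (Oliver [18]). *Let $\Gamma$ be as above and act on a finite $\mathbb Z_p$-acyclic complex $\Delta$. Then $\hat\chi(\Delta^\Gamma)\equiv0 \pmod q$, and $\hat\chi(\Delta^\Gamma)=0$ if $\Gamma=H$.*

**Lattices.** In a finite lattice with Möbius function $\mu$, a *complement* of $\nu$ is an element $\pi$ with $\pi\wedge\nu=\hat0$ and $\pi\vee\nu=\hat1$.

**Theorem 5** (Crapo [5]). *For every element $\nu$ of a finite lattice,*
$$\mu(\hat0,\hat1)=\sum\mu(\hat0,\pi)\,\mu(\rho,\hat1),$$
*where the sum is over all pairs $\pi\le\rho$ of complements of $\nu$.*

The lattice of all partitions of an $m$-element set has $\mu(\hat0,\hat1)=(-1)^{m-1}(m-1)!$.

## 3 Disconnected graphs

Let $X$ be a finite non-empty $\Gamma$-set. Let $\Pi(X)$ be the lattice of partitions of $X$ whose blocks are permuted by $\Gamma$, ordered by refinement. Write $\beta(X)$ for the value of $e_\Gamma$ on the family of all connected graphs on $X$.

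**Lemma 6.** *We have $\beta(X)=\mu(\hat0,\hat1)$ in $\Pi(X)$. If $X=[k]$ with $k\ge2$, then $e_\Gamma(\mathcal D)=-\beta(X)$.*

*Proof.* Let $g(\pi)$ be the value of $e_\Gamma$ on the graphs whose partition into components is $\pi$. Then $\sum_{\rho\le\pi}g(\rho)$ is the signed count of all sets of orbits of pairs that lie inside blocks of $\pi$. This is $1$ for $\pi=\hat0$ and $0$ otherwise. Hence $g(\pi)=\mu(\hat0,\pi)$. Taking $\pi=\hat1$ gives both claims. ∎

We will apply Theorem 5 to the partition $\nu$ into the orbits of a normal subgroup $L$ of $\Gamma$. Let $\pi$ be a complement of $\nu$, and let $B$ be a block of $\pi$ with setwise stabilizer $\Gamma_B$.

Since $\pi\wedge\nu=\hat0$, the block $B$ meets each $L$-orbit at most once. The union of the $L$-translates of $B$ is a union of blocks of both $\pi$ and $\nu$, so it is all of $X$. Therefore
$$B\text{ is a transversal of the }L\text{-orbits},\qquad \Gamma=L\,\Gamma_B . \tag{3}$$
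Conversely, every invariant partition into transversals is a complement of $\nu$.

All complements have blocks of the same size, so distinct ones are incomparable. Theorem 5 becomes
$$\beta(X)=\sum_{\pi\text{ complement of }\nu}\mu(\hat0,\pi)\,\mu(\pi,\hat1). \tag{4}$$
As $\Gamma$ permutes the blocks of $\pi$ transitively, the interval $[\hat0,\pi]$ is isomorphic to the lattice of $\Gamma_B$-invariant partitions of $B$.

For a transitive $\Gamma$-set $O$, let $tO$ be the disjoint union of $t$ copies of $O$. Let $z(O)$ be the number of $\Gamma$-equivariant bijections from $O$ to itself.

**Lemma 7** (cf. [2]). *If the orbits of $X$ are not all isomorphic, then $\beta(X)=0$. Moreover,*
$$\beta(tO)=(-z(O))^{t-1}\,(t-1)!\;\beta(O).$$

*Proof.* Take $L=\Gamma$. An invariant partition into transversals of the orbits is the same as a choice of equivariant bijections from the first orbit to each of the others. So there is no complement unless all orbits are isomorphic, and for $X=tO$ there are $z(O)^{t-1}$ complements.

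For each complement, $\Gamma_B$ fixes $B$ pointwise. Thus $[\hat0,\pi]$ is the full partition lattice on $t$ points, while $[\pi,\hat1]\cong\Pi(O)$. Now apply (4). ∎

The next lemma is the only place where the structure of Oliver groups enters.

**Lemma 8.** *Let $\Gamma$ be an Oliver group for the primes $p,q$, and let $O$ be a transitive $\Gamma$-set with $\beta(O)\neq0$. Then $\ell^2\nmid\#O$ for every prime $\ell\notin\{p,q\}$.*

*Proof.* First take $L=P$, and let $O/P$ be the set of $P$-orbits. For each complement $\pi$, (3) shows that the natural map $B\to O/P$ is a bijection under which $\Gamma_B$ and $\Gamma$ induce the same permutation group. Hence $\mu(\hat0,\pi)=\beta(O/P)$.

By (4), $\beta(O)$ is a multiple of $\beta(O/P)$, so $\beta(O/P)\ne0$. The sizes of $O$ and $O/P$ differ by a power of $p$. We may therefore pass to $\Gamma/P$ and $O/P$, and assume that $H$ is cyclic.

Suppose that $\ell^2\mid\#O$. The Sylow $\ell$-subgroup $R$ of $H$ is normal in $\Gamma$, and its index in $\Gamma$ is prime to $\ell$. Its orbits on $O$ have a common size, and their number divides this index. So they have size at least $\ell^2$.

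Let $L$ be the unique maximal subgroup of the cyclic group $R$. It is normal in $\Gamma$, and its orbits have size at least $\ell$. Suppose that the partition into $L$-orbits has a complement, with a block $B$. Then (3) gives $R=L\,(R\cap\Gamma_B)$, which forces $R\le\Gamma_B$. So $B$ is a union of $L$-orbits, although it is a transversal of them. Hence there is no complement, and (4) gives the contradiction $\beta(O)=0$. ∎

## 4 Vanishing for all large k

In this section $k$ is sufficiently large, and
$$r=\lfloor k^{1/4}\rfloor,\qquad b=\lfloor k^{3/5}\rfloor,\qquad j=\lfloor 9k/10\rfloor,\qquad K=k^{2r}.$$

Let $\mathcal S$ be the set of isomorphism types of graphs with at most $r$ edges and no isolated vertices. It includes the empty graph $\emptyset$. For a $k$-vertex graph $G$, let $u(G)\in\mathbb Z^{\mathcal S}$ be the vector whose $S$-coordinate counts the edge subsets of $G$ that form a copy of $S$. In the $\ell_1$-norm we have $\|u(G)\|\le K$. Taking $G=K_k$ shows that $\#\mathcal S\le K$.

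For an isomorphism-invariant family $\mathcal F$ of graphs on $[k]$, put
$$w(\mathcal F)=\frac1{k!}\sum_{A\in\mathcal F}(-1)^{\#A}u(A)=\sum_{G}\frac{(-1)^{\#E(G)}}{\#\mathsf{Aut}(G)}\,u(G),$$
where $G$ ranges over the isomorphism types in $\mathcal F$. By symmetry, every copy $S_0$ of $S$ in $K_k$ satisfies
$$\sum_{A\in\mathcal F,\ A\supseteq S_0}(-1)^{\#A}=\frac{k!\;w_S(\mathcal F)}{u_S(K_k)}. \tag{5}$$

Our goal is thus a monotone family with $w=0$. We first make $j!\cdot w$ integral and then cancel it.

**Lemma 9.** *There is a closed isomorphism-invariant family $\mathcal L$, possibly empty, of connected graphs of maximum degree at most $4$ such that $j!\cdot w(\mathcal D\cup\mathcal L)$ is an integer vector of norm at most $2^{k^{1.1}}$.*

*Proof.* We begin with $w(\mathcal D)$. The family of all graphs has $w=0$, so we may instead count connected graphs containing $S_0$ and change the sign.

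If a component of $S_0$ is not a clique, toggling a missing pair inside it shows that the signed count is zero. Otherwise, let $S_0$ have $m$ components on $[k]$, counting isolated vertices. Connectivity depends only on which pairs of components are joined. The non-empty sets of edges between two components have signed count $-1$. By Lemma 6 for the trivial group, the signed count is $\pm(m-1)!$.

For $S=\emptyset$ this gives $w_\emptyset(\mathcal D)=\pm1/k$. If $S\neq\emptyset$ has $v$ vertices, then $k-v+1\le m\le k-v+r$, and (5) gives
$$w_S(\mathcal D)=0\qquad\text{or}\qquad w_S(\mathcal D)=\pm\frac{(m-1)!}{(k-v)!\;\#\mathsf{Aut}(S)} .$$
As $v\le 2r\le j$, the number $j!\,w_S(\mathcal D)$ is an integer for $S\ne\emptyset$. Also $\|w(\mathcal D)\|\le K^2$.

If $k$ is composite, then $k$ divides $j!$, and we take $\mathcal L$ to be empty.

Now let $k$ be prime. For $a\in\{2,3,4\}$, let $Z_a$ be the circulant graph on $\mathbb Z_k$ with differences $\pm1,\pm a$. Let $\mathcal L$ consist of all graphs isomorphic to a connected spanning subgraph of some $Z_a$. It has at most $3\cdot4^k$ isomorphism types, so
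$$\|j!\,w(\mathcal D\cup\mathcal L)\|\le k!\,(K^2+3\cdot4^kK)\le2^{k^{1.1}}.$$
The denominators of $w$ divide $k!$. We check integrality one prime at a time.

*Primes $\ell<k$.* It suffices to prove $v_\ell(\#\mathsf{Aut}(G))\le v_\ell(j!)$ for $G\in\mathcal L$. A Sylow $\ell$-subgroup $P$ of $\mathsf{Aut}(G)$ fixes a vertex $x$, because $\ell\nmid k$.

If $\ell\ge5$, then $P$ fixes all neighbours of each fixed vertex, so $P$ is trivial. Let $\ell\in\{2,3\}$. A ball of radius $\rho$ in $G$ has at most $8\rho+1$ vertices. So there are more than $k/8$ non-empty distance classes around $x$, say of sizes $n_i$, and $P$ preserves each of them. By Legendre's formula,
$$v_\ell(\#P)\le\sum_i\frac{n_i-1}{\ell-1}\le\frac{7k/8}{\ell-1}\le\frac{j-O(\log k)}{\ell-1}=v_\ell(j!).$$

*The prime $k$.* The integer $k!\,w_S(\mathcal D\cup\mathcal L)$ is a signed count of pairs $(A,S_0)$ with $S_0\subseteq A$. We must show that it is divisible by $k$. The translation group $\mathbb Z_k$ acts on these pairs, so modulo $k$ only fixed pairs count. For $S\neq\emptyset$ there are none, because every orbit of edges has size $k>r$.

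For $S=\emptyset$ the fixed pairs correspond to the circulants in $\mathcal D\cup\mathcal L$. These are the edgeless graph, the $(k-1)/2$ circulant cycles, and the circulants isomorphic to some $Z_a$.

Isomorphic circulants of prime order differ by multiplication with a unit [23]. Indeed, the translations form a Sylow $k$-subgroup of each automorphism group, so an isomorphism can be chosen to normalize them, and it is then affine. The circulants isomorphic to $Z_a$ therefore correspond to the subsets $\{x,ax\}$ of $\mathbb Z_k^\times/\{\pm1\}$. For $k>17$ there are $(k-1)/2$ such subsets for each $a$, and different $a$ give different subsets.

The cycles have an odd number $k$ of edges, and the copies of $Z_a$ have $2k$ edges. The signed count of fixed pairs is thus
$$1-\frac{k-1}2+3\cdot\frac{k-1}2=k\equiv0\pmod k .$$
This completes the proof. ∎

We next describe the graphs that will cancel this integer vector. Take $b$ *core* vertices, numbered $1,\dots,b$. Choose $b$ distinct pairs $\alpha_i<\alpha_i'$ of integers between $2$ and $2\sqrt b+3$. Attach two pendant paths of lengths $\alpha_i$ and $\alpha'_i$ to core vertex $i$, and attach $j$ further leaves to core vertex $1$.

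So far we have used $j+O(k^{9/10})$ vertices. Increase $\alpha_1'$ until there are exactly $k$; the pairs remain distinct. For a graph $F$ on the core, let $F^+$ be $F$ together with all these attachments.

If $F$ is connected, the core is the set of vertices of degree at least $3$ in $F^+$, and each core vertex is identified by its pendant paths. Consequently:

- different connected graphs $F$ give non-isomorphic graphs $F^+$;
- $\mathsf{Aut}(F^+)$ is the symmetric group on the $j$ leaves;
- the connected spanning subgraphs of $F^+$ are the graphs $F'^+$ with $F'\subseteq F$ connected.

For a closed family $\mathcal C$ of connected graphs on the core, let $\mathcal C^+$ consist of all graphs on $[k]$ isomorphic to some $F^+$ with $F\in\mathcal C$. Then $\mathcal C^+$ is closed, and
$$j!\cdot w(\mathcal C^+)=(-1)^{k-b}\,U(\mathcal C),\qquad\text{where}\quad U(\mathcal C)=\sum_{F\in\mathcal C}(-1)^{\#F}u(F^+). \tag{6}$$

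**Lemma 10.** *Every vector $\xi\in\mathbb Z^{\mathcal S}$ with $\|\xi\|\le2^{k^{1.1}}$ equals $U(\mathcal C)$ for some closed family $\mathcal C$ of connected graphs on the core.*

*Proof.* For disjoint sets $A,T$ of core pairs, inclusion-exclusion gives
$$\sum_{B\subseteq T}(-1)^{\#B}u_S\big((A\cup B)^+\big)=(-1)^{\#T}\cdot\#\{\text{copies of }S\text{ in }(A\cup T)^+\text{ that contain }T\}. \tag{7}$$
In particular, the sum vanishes for all $S\in\mathcal S$ if $\#T>r$.

Fix $4r$ core vertices. Let $E_2$ be the set of pairs among them, and let $E_1$ be the set of all other core pairs. Put $m=\#E_1\ge k^{6/5}/3$ and $h=\lfloor m/2\rfloor$. Call $A\subseteq E_1$ *good* if it is a connected graph on the core.

A cut whose smaller side has $y$ vertices contains at least $y(b/2-4r)\ge yb/3$ pairs of $E_1$. The fraction of sets that are not good is therefore at most $\sum_{y\ge1}b^y2^{-yb/3}\le2^{-b/4}$. Hence at least $2^m/(2m+2)$ sets of size $h$ are good.

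Let $\mathcal C_0$ be the closed family of connected core graphs with fewer than $h$ edges in $E_1$. Group its members by their intersection $A$ with $E_1$. If $A$ is good, all subsets of $E_2$ occur with it, and the group contributes zero to $U(\mathcal C_0)$ by (7). Since $\#E_2\le 8r^2$, we obtain
$$\|\xi-U(\mathcal C_0)\|\le2^{k^{1.1}}+K\cdot2^{8r^2}\cdot2^{m-b/4}\le2^{m-b/5}. \tag{8}$$

We remove this error by adding *packets*. Let $A$ be a good set of size $h$. Let $T\subseteq E_2$ be a copy of some member of $\mathcal S$, and let $D\subseteq E_2\setminus T$ have $r+1$ or $r+2$ elements. The packet is
$$\mathcal P(A,T,D)=\{A\cup B : B\subseteq T\cup D,\ D\not\subseteq B\}.$$
Packets with distinct sets $A$ are disjoint from each other and from $\mathcal C_0$. Their union with $\mathcal C_0$ is closed, because a connected spanning subgraph of a member either stays in the same packet or has fewer than $h$ edges in $E_1$.

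By (7), the sum over all $B\subseteq T\cup D$ vanishes. Subtracting the sets $B\supseteq D$ and using (7) again gives
$$U_S(\mathcal P(A,T,D))=-(-1)^{h+\#D+\#T}\cdot\#\{\text{copies of }S\text{ in }(A\cup D\cup T)^+\text{ that contain }T\}.$$
This vector has norm at most $K$. Its coordinate at the type of $T$ is $\pm1$, and we choose the sign through $\#D$. All other coordinates with at most $\#T$ edges are zero.

Now proceed in rounds $i=0,\dots,r$. In round $i$, add packets with $\#T=i$ and fresh sets $A$ until all coordinates of the error with $i$ edges vanish. Earlier coordinates are not affected.

If the error has norm $\eta$ before a round, the round uses at most $\eta$ packets and leaves an error of norm at most $(K+1)\eta$. By (8), the total number of packets is at most
$$(r+1)(K+1)^r\,2^{m-b/5}=2^{m-b/5+O(\sqrt k\log k)}<\frac{2^m}{2m+2}.$$
So we never run out of good sets, and the final error is zero. ∎

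*Proof of Theorem 1.* Take $\mathcal L$ from Lemma 9. By Lemma 10 and (6), there is a closed family $\mathcal C$ with $w(\mathcal C^+)=-w(\mathcal D\cup\mathcal L)$. The members of $\mathcal C^+$ are connected and have a vertex of degree greater than $4$, so $\mathcal C^+$ is disjoint from $\mathcal D\cup\mathcal L$.

The family $\mathcal D\cup\mathcal L\cup\mathcal C^+$ is a monotone property. It does not contain $K_k$, and it has $w=0$. By (5), it satisfies all the required identities.

To obtain a computable $\Phi$, search for each $k$ for the first non-trivial monotone property of $k$-vertex graphs that satisfies these identities. For the finitely many $k$ where none exists, use $\mathcal D$. ∎

*Proof of Corollary 2.* By (2) we have $a(K_k)=0$. Every other graph with at most $k$ vertices has treewidth at most $k-2$. Homomorphisms from such a graph can be counted with $f(k)\cdot n^{k-1}$ operations by dynamic programming over a tree decomposition [6]. This proves the first item.

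For the second, let $\#S\le r$. Up to sign, the coefficient of the monomial $\prod_{e\notin S}x_e$ is
$$\sum_{A\in\mathsf E^\Phi_k,\ A\cap S=\emptyset}(-1)^{\#A}=\sum_{T\subseteq S}(-1)^{\#T}\sum_{A\in\mathsf E_k^\Phi,\ A\supseteq T}(-1)^{\#A}=0 .$$
So the degree is at most $\binom k2-r-1$. ∎

## 5 Vanishing for all Oliver groups

The graphs of Section 4 have a large class of interchangeable leaves, and they would disturb the fixed-point complexes of many groups. We now use graphs whose only symmetries permute entire blocks.

Let $s\ge60$. A *shape of size $s$* is a set $\Lambda$ of ten positive integers $\lambda_1<\dots<\lambda_{10}$ with sum $s-5$. With $g=\lfloor s/60\rfloor$, there are at least $g^9$ shapes of size $s$. Indeed, we may choose $\lambda_i$ freely with $(i-1)g<\lambda_i\le ig$ for $i\le9$, and then $\lambda_{10}\ge15g-5>9g$.

The *model* of $\Lambda$ has $s$ vertices. Five of them are *head vertices* $h_1,\dots,h_5$, and $h_i$ carries two pendant paths of lengths $\lambda_{2i-1}$ and $\lambda_{2i}$. A *block* is a copy of the model together with a connected graph on its head vertices. Its *root* is $h_1$.

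There are $125$ trees and $222$ connected graphs with five edges on five labeled vertices. A single tree forms a closed family with $\sum(-1)^{\#F}=1$. All trees together with $126$ of the five-edge graphs form a closed family with $\sum(-1)^{\#F}=-1$. So for each sign $y\in\{1,-1\}$ we can fix a closed family $\mathcal H$ of head graphs with
$$\sum_{F\in\mathcal H}(-1)^{s-5+\#F}=-y. \tag{9}$$
The exponent in (9) is the number of edges of the block.

Suppose that $s$ is a proper divisor of $k$. Let $\mathcal F(\Lambda,y)$ be the family of graphs on $[k]$ that consist of $k/s$ disjoint blocks of shape $\Lambda$, each with its own head graph from $\mathcal H$, together with a connected graph on the roots.

This family is closed. Every edge of a pendant path is a bridge, and each block is attached to the rest only at its root. A connected spanning subgraph therefore keeps all pendant paths, keeps every head graph connected and keeps the graph on the roots connected.

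A member of the family determines its decomposition. The head vertices are the vertices of degree at least $3$. The lengths of the pendant paths give $\Lambda$ and the position of every vertex in the model. Deleting the edges between roots gives the blocks. In particular, families of different shapes are disjoint, and none contains $K_k$.

**Lemma 11.** *Let $\Gamma\le\mathsf{Sym}_k$ and let $\Lambda$ have size $s$. If the orbits of $\Gamma$ on $[k]$ are not all isomorphic, then $e_\Gamma(\mathcal F(\Lambda,y))=0$. If $[k]\cong tO$ and $z=z(O)$, then*
$$e_\Gamma(\mathcal F(\Lambda,y))=\begin{cases}-z^{t-1}(t-1)!\,\beta(O)\cdot s\,y^{t/s}&\text{if }s\mid t,\\[2pt] 0&\text{otherwise.}\end{cases}$$

*Proof.* A *frame* is a partition of $[k]$ into $k/s$ sets, each with a bijection to the vertices of the model. Every member of the family has a unique frame, so an invariant member has an invariant frame.

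Fix an invariant frame, and let $Y$ be its $\Gamma$-set of roots. Then $[k]$ is isomorphic to the disjoint union of $s$ copies of $Y$, and the stabilizer of a block fixes that block pointwise.

An invariant member with this frame is given by an invariant connected graph on $Y$ and one head graph for each orbit of $Y$. An orbit of blocks contains as many edge orbits as a single block has edges. By (9), the frame contributes
$$\beta(Y)\cdot(-y)^{\#(Y/\Gamma)} .$$
If the orbits of $[k]$ are not all isomorphic, the same holds for $Y$, and $\beta(Y)=0$ by Lemma 7.

Now let $[k]\cong tO$. An invariant frame exists only if $s\mid t$, and then $Y\cong t'O$ with $t'=t/s$. Invariant frames correspond to equivariant bijections from $s$ labeled copies of $t'O$ onto $[k]$, taken up to automorphisms of $t'O$. Their number is $z^t\,t!/(z^{t'}t'!)$. By Lemma 7, the total is
$$\frac{z^t\,t!}{z^{t'}\,t'!}\cdot(-z)^{t'-1}(t'-1)!\,\beta(O)\cdot(-y)^{t'}=-z^{t-1}(t-1)!\,\beta(O)\cdot s\,y^{t'} .$$
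This is the claimed value. ∎

The factor $z^{t-1}(t-1)!\,\beta(O)$ also appears in $e_\Gamma(\mathcal D)$. What remains is an arithmetic problem about the single number $t$.

**Lemma 12.** *Let $a_1<a_2<a_3<a_4$ be odd primes with product $Q$, and let $Q^2\mid k$. There is a finite list of pairs $(s,y)$ with $y\in\{1,-1\}$ and the following properties.*

1. *Each $s$ is a proper divisor of $k$ with $s\ge a_1$, and it occurs in at most $16Q$ pairs of the list.*
2. *If $t\mid k$ and at least two of the $a_i$ divide $t$, then*
$$\sum_{(s,y)\,:\ s\mid t}s\,y^{t/s}=(-1)^t .$$

*Proof.* For $I\subseteq\{1,2,3,4\}$, put $s_I=\prod_{i\in I}a_i$. Define integers $\varphi(I)$ as follows. Let $\varphi(\emptyset)=0$, and let $\varphi(I)=1$ if $\#I\ge2$. Let $\varphi(\{i\})$ be the integer in $[0,Q)$ that is $0$ modulo $a_i$ and $1$ modulo the other three primes. Then
$$\varphi(J\cup\{i\})\equiv\varphi(J)\pmod{a_i}\qquad\text{for all }J\text{ and }i\notin J .$$
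Hence $\sum_{J\subseteq I}(-1)^{\#(I\setminus J)}\varphi(J)$ is divisible by $a_i$ for each $i\in I$. Write this sum as $c_Is_I$. Then $c_\emptyset=0$ and $|c_I|\le16Q$. Möbius inversion gives
$$\sum_{I\subseteq J}c_I\,s_I=1\qquad\text{whenever }\#J\ge2. \tag{10}$$

It remains to realize both signs of $c_I$. Let $s=s_I$, which is odd. If $s\mid t$, the pair $(s,-1)$ contributes $(-1)^t s$.

Next consider the *bundle* that consists of $(s,1)$ and the pairs $(2^is,-1)$ for $1\le i\le v_2(k)$. It contributes nothing if $s\nmid t$. If $s\mid t$ and $t$ is odd, it contributes $s$. If $s\mid t$ and $v=v_2(t)\ge1$, it contributes
$$s+(2+4+\dots+2^{v-1})\,s-2^vs=-s .$$
So the bundle contributes $-(-1)^ts$ whenever $s\mid t$.

For each $I\ne\emptyset$, take $c_I$ copies of $(s_I,-1)$ if $c_I>0$, and $|c_I|$ copies of the bundle if $c_I<0$. The second property follows from (10) with $J=\{i: a_i\mid t\}$. The first holds because the numbers $2^is_I$ are distinct divisors of $k/Q$. ∎

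*Proof of Theorem 3.* By Bertrand's postulate, for large $N$ there are four odd primes $a_1<\dots<a_4$ between $N$ and $16N$. Let $Q$ be their product. Fix $N$ so large that $\lfloor a_1/60\rfloor^9\ge16Q$, and put $M=Q^2$.

Let $M\mid k$ and take the list from Lemma 12. There are enough shapes to assign to each entry $(s,y)$ its own shape $\Lambda$ of size $s$. Let $\mathsf E_k^\Phi$ be the union of $\mathcal D$ and all the resulting families $\mathcal F(\Lambda,y)$. This is a disjoint union, and it is a non-trivial monotone property.

Let $\Gamma\le\mathsf{Sym}_k$ be an Oliver group for the primes $p,q$. If its orbits on $[k]$ are not all isomorphic, every part of the union contributes zero by Lemmas 6, 7 and 11. Otherwise $[k]\cong tO$, and the same lemmas give
$$\hat\chi(\Delta^\Gamma(\Phi_k))=z(O)^{t-1}\,(t-1)!\;\beta(O)\cdot\Big((-1)^t-\sum_{(s,y)\,:\ s\mid t}s\,y^{t/s}\Big).$$

If $\beta(O)=0$, we are done. Suppose that $\beta(O)\ne0$. At least two of the primes $a_i$ lie outside $\{p,q\}$. By Lemma 8, their squares do not divide $\#O$. Their squares do divide $k=t\cdot\#O$, so both primes divide $t$. The last factor therefore vanishes by Lemma 12. ∎

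## 6 Conclusion and future work

The reduced Euler characteristic of a non-trivial monotone property can vanish for all large $k$. The clique criterion of [20] thus does not cover all monotone properties, and the other dense graphs used in [9, 11, 12] are needed. For a set of $k$ of positive density, the Euler characteristics of all fixed-point complexes of Oliver groups together are also too weak to prove Karp's conjecture.

Two questions stand out. The first is for which $k$ the fixed-point test suffices. Our added graphs have pendant paths and are never vertex-transitive, so integers with few prime factors, such as $2p$, need different ideas. The second is whether a non-trivial monotone property of undirected graphs can have an acyclic or contractible complex. Theorem 3 shows that, for suitable $k$, Oliver's conditions do not rule this out.
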